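\documentclass[reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\Ga}{\mathbf G_{\mathrm a}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\red}{\mathrm r}
\newcommand{\DM}{\mathrm{DM}}
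\newcommand{\DTM}{\mathrm{DTM}}
\newcommand{\MTM}{\mathrm{MTM}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\pH}{{}^{\mathrm p}\mathrm H}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

\begin{document}

\title{A short proof of the motivic Casselman--Shalika equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cass, van den Hove and Scholbach described exponential Tate motives on the affine Grassmannian in terms of representations of the dual group. We give a short proof of their theorem, with integral coefficients and over the same base schemes. Starting from the motivic Satake equivalence, we bound one family of stalks and compute another in rank one. The rest is an induction on cohomological degree. The argument uses no realization functor and no earlier form of the Casselman--Shalika formula.
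\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Casselman--Shalika formula \cite{CS} matches the natural basis of the unramified Whittaker module with the irreducible characters of the dual group. Its geometric form was proved in \cite{FGV,NP}. In the Iwahori--Whittaker setting it becomes an equivalence with the Satake category, established for D-modules in \cite{ABBGM} and for \'etale sheaves in \cite{BGMRR}.

Cass, van den Hove and Scholbach \cite{Exp} recently obtained such an equivalence for integral motives. The purpose of this paper is to give a simpler proof of their result.

\subsection{The equivalence}
Let $S$ be a connected scheme, smooth and of finite type over a field or a Dedekind ring. We write $\DM$ for integral motives, $\DTM$ for stratified Tate motives, and $\MTM$ for the heart of the motivic t-structure. A subscript $\red$ indicates the reduced motives of \cite{ES}. For regular (that is, non-reduced) motives we assume, as in \cite{Exp}, that $S$ satisfies Beilinson--Soul\'e vanishing.

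Let $G$ be a pinned split reductive group which is not a torus, with affine Grassmannian $\Gr$ over $S$ and dual group $\hat G$ over $\Z$. Let $\hat\rho$ be half the sum of the positive coroots, and let $\cU\subset LG$ be the conjugate by $\hat\rho(t^{-1})$ of the pro-unipotent radical of the standard Iwahori subgroup. The pinning gives a generic character $\chi\colon\cU\to\Ga$. With $\Gm$ acting through $\hat\rho$, put $\cU^{\exp}=\ker(\chi)\rtimes\Gm$. The category of exponential Tate motives is
\begin{equation}\label{eq:def}
\DTM_{\exp}(\Gr)=\DTM(\cU^{\exp}\backslash\Gr)\,/\,\DTM((\cU\rtimes\Gm)\backslash\Gr).
\end{equation}
It is a motivic form of the Kirillov model of \cite{GL}, and it carries the subscript $\hat\rho\text{-}\!\exp$ in \cite{Exp}. There are standard and costandard objects $\Delta_\lambda(\Z)$ and $\nabla_\lambda(\Z)$ for each dominant cocharacter $\lambda$.

\begin{theorem}[{\cite[Theorem 1.6]{Exp}}]\label{thm:main}
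For reduced motives, convolution with $\Delta_0(\Z)\cong\nabla_0(\Z)$ defines an equivalence
\[
\Phi^\heartsuit\colon\MTM_{\red,L^+G}(\Gr)\xrightarrow{\ \cong\ }\MTM_{\red,\exp}(\Gr).
\]
Composing it with the Satake equivalence, deriving on compact objects and ind-completing gives an equivalence $\CS_\red$. For regular motives there is an equivalence $\CS$ which fits with the reduction functors into a commutative square
\[
\begin{tikzcd}
\IndCoh\bigl(\mathbf B(\hat G\rtimes\Gm)\bigr)\otimes_{\DTM_\red(S)}\DTM(S)\arrow[r,"\CS","\cong"']\arrow[d]&\DTM_{\exp}(\Gr)\arrow[d]\\
\IndCoh\bigl(\mathbf B(\hat G\rtimes\Gm)\bigr)\arrow[r,"\CS_\red","\cong"']&\DTM_{\red,\exp}(\Gr).
\end{tikzcd}
\]
\end{theorem}

\subsection{Induction on cohomological degree}
For representations $V,V'$, let $Q(V,V')$ be the cone of the map from $\RHom(V,V')$ to $\RHom(\CS_\red V,\CS_\red V')$. We must show that it vanishes. By duality it depends only on $V\otimes V'^\vee$, and a dimension estimate places it in degrees $\ge1$.

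Suppose that $Q$ always lies in degrees $\ge n$. Let $W_\mu$ and $H_\lambda$ be a Weyl module and an induced module. We compute $Q(W_\mu,H_\lambda)$ one orbit at a time. An orbit with index different from $\mu$ and $\lambda$ contributes a tensor product of two complexes in degrees $\ge n$, so it only affects degrees $\ge2n$. The remaining orbits contribute nothing if $\mu=\lambda$ or if $\mu$ and $\lambda$ are incomparable. By a computation in rank one, the same holds if $\mu-\lambda$ is a positive multiple of a simple coroot.

Every weight is Weyl conjugate to a difference $\mu-\lambda$ of one of these three kinds. It follows that every representation is a quotient of a sum of the corresponding modules $W_\mu\otimes H_\lambda^\vee$. Hence $Q$ always lies in degrees $\ge n+1$, and by induction it is zero.

\subsection{Comparison with earlier proofs}
The proof in \cite{Exp} first shows that the exponential orbits form a Whitney--Tate stratification, and that averaging and the (co)standard functors have the expected t-exactness properties. It then compares exponential sheaves with Whittaker sheaves by a Fourier transform. This makes it possible to import from \cite{BGMRR} a dimension bound, which rests on the geometric Casselman--Shalika formula, and the equality of rational standard and costandard objects. It concludes using highest weight categories. We need none of these steps. Several of them are of independent interest and hold on all partial affine flag varieties, and we do not reprove them.

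For Betti sheaves, Sandvik \cite{San} has since proved the equivalence along the lines of \cite{ABBGM}. Taylor \cite[\S5]{Tay} compares the standard objects, deducing the required vanishing from the case of complex coefficients. Integral Betti realization is not conservative, so it does not transfer these results to motives.

The definitions and the functor $\CS$ are taken from \cite{Exp}; the few properties that we need are proved in \S\ref{sec:exp}. The use of duality to reduce to self-extensions goes back to the semisimplicity argument of \cite[\S6]{FGV}, which concerns $\Ext^1$ in characteristic zero. Lemma \ref{lem:nonconstant} is a special case of a result in \cite[\S7]{FGV}, and its proof adapts the use of minimal parabolics there and in \cite{BG}. The cells in Lemma \ref{lem:cells} come from the folding procedure of \cite{Deo,GaL,PRS}, which also underlies the pavings in \cite{Hai,Exp}. What appears to be new is the induction of \S\ref{sec:induction}, which treats all degrees and all characteristics at once.

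\section{Exponential motives and the Satake category}\label{sec:exp}

This section lists the results that we quote and then constructs $\CS$. Unless one theory is specified, statements apply to both regular and reduced motives.

\subsection{Preliminaries and recollections}

\subsubsection{Motives}
We use the formalism of \cite[\S2]{Sat}, which builds on \cite{Spi,RS,ES}. The functors $f^*,f_*,f_!,f^!$ preserve colimits and satisfy base change, localization, homotopy invariance and relative purity. The functors $f^*$ and $f_!$ preserve compact motives on schemes, satisfy the K\"unneth formula and commute with reduction. For equivariant maps all four lift to equivariant motives, compatibly with forgetting equivariance. Dividing a group by a split pro-unipotent normal subgroup which acts trivially does not change the equivariant category \cite[Proposition 2.2.11]{RS}. We write $R\Gamma_c$ for $!$-pushforward to $S$, and we ignore nilpotents, which motives do not detect.

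The category $\DTM_\red(S)$ is the derived category of graded abelian groups. Reduction has a monoidal section $\DTM_\red(S)\to\DTM(S)$, sending $\Z(n)$ to $\Z(n)$.

\begin{lemma}\label{lem:conservative}
A compact regular Tate motive on $S$ whose reduction vanishes is zero.
\end{lemma}
\begin{proof}
The complex $\RHom(\Z(m),\Z(n))$ is zero for $m>n$ and is $\Z$ for $m=n$. So the motive has a finite filtration with pieces $M_n\otimes\Z(n)$, for distinct $n$ and perfect complexes $M_n$ of abelian groups. Its reduction is the graded complex $(M_n)_n$.
\end{proof}

\subsubsection{The affine Grassmannian}
Let $T\subset B=TU$ be given by the pinning, with root homomorphisms $x_\beta$, half-sum of positive roots $\rho$, and longest Weyl group element $w_0$. We write $\nu\le\nu'$ if $\nu'-\nu$ is a sum of positive coroots, and $\mu^*=-w_0\mu$. A cocharacter $\nu$ gives a point $t^\nu\in\Gr$ and a semi-infinite orbit $\cS_\nu=LU\cdot t^\nu$. We put $e=t^0$. For dominant $\mu$, let $j_\mu\colon\Gr^\mu\to\Gr$ be the $L^+G$-orbit of $t^\mu$. It has dimension $\langle2\rho,\mu\rangle$ and closure $\Gr^{\le\mu}$. The following facts hold on each geometric fiber; see \cite[\S3, Corollary 7.4]{MV} and \cite[\S5.3]{Zhu}.
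\begin{enumerate}
\item[(S1)] The closure of $\cS_\nu$ is $\bigcup_{\nu'\le\nu}\cS_{\nu'}$, and $\cS_0\cap w_0\cS_0=\{e\}$.
\item[(S2)] The intersection $\cS_\nu\cap\Gr^{\le\mu}$ has pure dimension $\langle\rho,\mu+\nu\rangle$. Its number of irreducible components is the multiplicity of $\nu$ in the Weyl module of highest weight $\mu$. In particular it is empty unless $\nu\ge w_0\mu$, and it is a point for $\nu=w_0\mu$.
\end{enumerate}

\subsubsection{Representations}
A \emph{representation} will be a representation of $\hat G\rtimes\Gm$ on a finitely generated abelian group. It is a \emph{lattice} if this group is free. The factor $\Gm$ provides a grading, whose shifts we denote by $(n)$. For dominant $\mu$, let $W_\mu$ be the Weyl module of highest weight $\mu$, and let $H_\mu$ be the module induced from the character $\mu$ of the negative Borel subgroup $\hat B^-$. We grade both so that the lowest weight space has degree $0$, and we write $\one=W_0=H_0$. We use Kempf's vanishing theorem over $\Z$ \cite[II.8.8]{Jan} and the formula \cite[II.B.4]{Jan}
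\begin{equation}\label{eq:orth}
\RHom_{\hat G}(W_\mu,H_\lambda)=\begin{cases}\Z&\mu=\lambda,\\0&\mu\ne\lambda.\end{cases}
\end{equation}

The category $\cC_\red=\IndCoh(\mathbf B(\hat G\rtimes\Gm))$ is the ind-completion of the bounded derived category of representations. Every representation has a two-term resolution by lattices, so this derived category consists of bounded complexes of lattices modulo acyclic ones. Put $\cC=\cC_\red\otimes_{\DTM_\red(S)}\DTM(S)$; in the reduced theory this is $\cC_\red$ itself. The lattices are compact generators of $\cC$.

\subsubsection{The Satake category}
Write $A_\mu=j_{\mu!}\Z[\langle2\rho,\mu\rangle]$. Our main input is the following; see in particular \cite[Theorem 1.3, Lemma 2.26, Proposition 5.10, Theorem 6.15, Corollary 6.16]{Sat}.

\begin{theorem}[Motivic Satake equivalence]\label{thm:satake}\
\begin{enumerate}
\item The category $\DTM(L^+G\backslash\Gr)$ is closed under convolution $\star$. The objects $A_\mu(n)$ generate it, and they generate the part $\le0$ of its t-structure. This t-structure is compactly generated, and on each orbit its heart is $\MTM(S)$.
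\item The weight functors $F_\nu(A)=R\Gamma_c(\cS_\nu,A)[\langle2\rho,\nu\rangle]$ take values in $\DTM(S)$ and are t-exact. Their sum $F$ is conservative on objects with bounded support.
\item For reduced motives there is an equivalence $\Sat\colon\Rep_{\hat G\rtimes\Gm}(\mathrm{Ab})\to\MTM_{\red,L^+G}(\Gr)$. It is monoidal for $\pH^0(-\star-)$ and compatible with twists, and $F_\nu\Sat(V)$ is the weight space $V_\nu$. On lattices it lifts to an exact functor into the regular Satake category with these three properties.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:sat}\
\begin{enumerate}
\item The functor $\Sat$ extends from lattices to a monoidal, colimit-preserving, $\DTM(S)$-linear functor $\Sat\colon\cC\to\DTM(L^+G\backslash\Gr)$, compatibly with reduction.
\item If $V$ is $W_\mu$ or $H_\mu$, then $\Sat(V)$ is supported on $\Gr^{\le\mu}$, restricts to $\Z[\langle2\rho,\mu\rangle]$ on $\Gr^\mu$, and has compact underlying motive.
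\item For reduced motives, $\Sat(W_\mu)$ is $\cJ^\mu_!:=\pH^0(A_\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The preimage of $\cS_\nu$ under the convolution map is stratified by the products $\cS_\kappa\times\cS_{\nu-\kappa}$. So $F_\nu(\Sat V\star\Sat V')$ is a finite extension of the motives $V_\kappa\otimes V'_{\nu-\kappa}$. For lattices these lie in the heart, hence so does $\Sat V\star\Sat V'$. Thus $\Sat$ is monoidal on lattices for the untruncated convolution. No higher coherences are needed, since the heart is an ordinary category. Now extend to bounded complexes, where acyclic ones are sent to zero, then ind-complete and extend scalars.

(2) Let $A$ have bounded support, and let $\Gr^\kappa$ be open in the support. By (S2), the stalk of $A$ along $\Gr^\kappa$ is $F_{w_0\kappa}(A)[\langle2\rho,\kappa\rangle]$. Applying this to subobjects with bounded support, we see that an object of the heart is supported on $\Gr^{\le\mu}$ exactly when its weights are $\le\mu$. This gives the first two claims. If $F(A)$ is compact, then so is the stalk, and hence so is the Zariski-locally constant motive $j_\kappa^*A$. Passing to the cone of $j_{\kappa!}j_\kappa^*A\to A$ proves compactness by induction on the support.

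(3) On objects of the heart supported on $\Gr^{\le\mu}$, both sides corepresent the graded piece of degree $0$ of $F_{w_0\mu}$; compare \cite[Proposition 13.1]{MV}.
\end{proof}

\subsection{Exponential motives on an orbit}
For a $\cU\rtimes\Gm$-stable sub-ind-scheme $X\subset\Gr$, put
\[
\DM_{\exp}(X)=\DM(\cU^{\exp}\backslash X)\,/\,\DM((\cU\rtimes\Gm)\backslash X).
\]
The second category is a full subcategory of the first by homotopy invariance. The four functors of an equivariant map preserve these subcategories, so they descend to the quotients together with their adjunctions.

We begin with the affine line. Let $p\colon\A^1/\Gm\to S/\Gm$ be the projection, $i$ the zero section, and $j\colon S=\Gm/\Gm\to\A^1/\Gm$ its complement.

\begin{lemma}\label{lem:line}
There is a functor $E\colon\DM(\A^1/\Gm)\to\DM(S)$ which identifies $\DM(S)$ with the quotient by $p^*\DM(S/\Gm)$. It has the form $E(\cF)=\fib(\cF_0\to\cF_1)$, where $\cF_0$ and $\cF_1$ are the stalks at $0$ and $1$.
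\end{lemma}
\begin{proof}
For $M\in\DM(S)$ we have $j_!M=\fib(p^*M\to i_*M)$. Hence $p_*j_!=0$ by homotopy invariance, and $p_*\cong i^*$ by localization. The counit $p^*i^*\cF\cong p^*p_*\cF\to\cF$ is therefore invertible at $0$, and its fiber has the form $j_!E(\cF)$ with $E$ as stated. Since $p_*j_!=0$, this is a semiorthogonal decomposition into the images of $p^*$ and $j_!$.
\end{proof}

The group $\cU$ is the pro-unipotent radical of an Iwahori subgroup containing $T$. So it contains exactly one of any two opposite affine root groups, and its orbits $X_\lambda=\cU\cdot t^\lambda$, for $\lambda\in X_*(T)$, stratify $\Gr$. Explicitly, $\cU$ contains $x_\beta(ct^n)$ for $n\ge-\langle\beta,\hat\rho\rangle$ if $\beta>0$, and for $n>-\langle\beta,\hat\rho\rangle$ if $\beta<0$. We have $\chi(x_\alpha(ct^{-1}))=c$ for simple $\alpha$, and $\chi$ is trivial on the other affine root groups and on $\cU\cap LT$.

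The group of elements $x_\beta(ct^n)$ fixes $t^\lambda$ exactly when $n\ge\langle\beta,\lambda\rangle$. The product of the remaining affine root groups of $\cU$ maps isomorphically onto $X_\lambda$. Thus $\chi$ is trivial on the stabilizer $\cU_\lambda$ of $t^\lambda$ if and only if $\lambda$ is dominant. In that case $X_\lambda$ lies in $\cS_\lambda$ and has dimension $d_\lambda=\langle2\rho,\lambda+\hat\rho\rangle$. Moreover $\chi$ descends to a function on $X_\lambda$, with zero locus $Y_\lambda=\cU^{\exp}\cdot t^\lambda$.

Fix a simple root $\alpha_0$, put $x(c)=x_{\alpha_0}(ct^{-1})$, and define the $\Gm$-equivariant map $\ell_\lambda\colon\A^1\to X_\lambda$ by $c\mapsto x(-c)t^\lambda$.

\begin{lemma}\label{lem:orbit}
If $\lambda$ is dominant, then $E\ell_\lambda^*$ induces an equivalence $\DM_{\exp}(X_\lambda)\cong\DM(S)$. Otherwise $\DM_{\exp}(X_\lambda)=0$.
\end{lemma}
\begin{proof}
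The quotient of $X_\lambda$ by $\cU\rtimes\Gm$ is $S/(\cU_\lambda\rtimes\Gm)$, and its category of motives is $\DM(S/\Gm)$. The elements $x(-c)$ represent the cosets $\cU^{\exp}\backslash(\cU\rtimes\Gm)$. So $\cU^{\exp}\backslash X_\lambda=\A^1/(\cU_\lambda\rtimes\Gm)$, where $\cU_\lambda$ acts by translations through $\chi$.

If $\lambda$ is dominant, this action of $\cU_\lambda$ is trivial and Lemma \ref{lem:line} applies. Otherwise it is transitive, the quotient is $S/((\cU_\lambda\cap\ker\chi)\rtimes\Gm)$, and we obtain $\DM(S/\Gm)$ again.
\end{proof}

\subsection{Exponential Tate motives}
For dominant $\lambda$, define the \emph{stalk functor}
\[
\sigma_\lambda=E\ell_\lambda^*[1-d_\lambda]\colon\DM_{\exp}(\Gr)\to\DM(S).
\]
For $M\in\DM(S)$, let $\Delta_\lambda(M)$ and $\nabla_\lambda(M)$ be the classes of the $!$- and $*$-extensions of $M[d_\lambda-1]$ from $Y_\lambda$. Lemma \ref{lem:orbit} and localization give the following properties.
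\begin{enumerate}
\item[(E1)] The functor $\sigma_\lambda$ is left adjoint to $\nabla_\lambda$. The functor $\Delta_\lambda$ is fully faithful and has a colimit-preserving right adjoint. The composite $\sigma_\lambda\Delta_\mu$ is the identity if $\lambda=\mu$, and zero otherwise.
\item[(E2)] An object $\cF$ with bounded support has a finite filtration with pieces $\Delta_\lambda(\sigma_\lambda\cF)$.
\item[(E3)] We have $\RHom(\Delta_\nu(M),\Delta_\lambda(N))=0$ unless $\nu\le\lambda$. The map $\Delta_0\to\nabla_0$ is an isomorphism.
\end{enumerate}
For (E3), note that by (S1) the closure of $X_\lambda\subset\cS_\lambda$ only meets orbits $X_\nu$ with $\nu\le\lambda$, and that no $\nu<0$ is dominant.

\begin{definition}\label{def:tate}
We let $\DTM_{\exp}(\Gr)\subset\DM_{\exp}(\Gr)$ be the presentable stable subcategory generated by the compact objects $\Delta_\lambda(\Z(n))$. We give it the t-structure whose part $\le0$ is generated by the same objects.
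\end{definition}

\begin{remark}
This agrees with \eqref{eq:def}. The two categories in that quotient are generated by the $!$-extensions of the motives $\Z(n)$ from the respective orbits. The left adjoint of the forgetful functor commutes with $!$-extension from $X_\lambda$. On $X_\lambda$ it is the identity or $p_!(1)[2]$, by the proof of Lemma \ref{lem:orbit}, so it preserves Tate motives. The quotient \eqref{eq:def} and the category $\DM_{\exp}(\Gr)$ are thus the kernels of this left adjoint on Tate motives and on all motives. Hence the former is a full subcategory of the latter.

Each generator, shifted by the dimension of its orbit, maps to $0$ or to $\Delta_\lambda(\Z(n))$. This identifies the two categories. It also identifies the t-structures, because the one in \cite{Exp} is characterized by t-exactness of the quotient functor.
\end{remark}

\subsection{The Casselman--Shalika functor}
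Convolution gives a right action of $\DM(L^+G\backslash\Gr)$ on $\DM(\cU^{\exp}\backslash\Gr)$. It preserves $\cU\rtimes\Gm$-equivariance, so it descends to $\DM_{\exp}(\Gr)$. We set
\[
\Phi(A)=\Delta_0(\Z)\star A,\qquad \CS=\Phi\circ\Sat\colon\cC\to\DM_{\exp}(\Gr).
\]
By Lemma \ref{lem:sat}, $\CS$ is a colimit-preserving functor of right $\cC$-modules, and it commutes with reduction.

\begin{remark}
If $\hat\rho$ does not lift to $T$, convolution is to be formed with $LG\rtimes\Gm$ and $L^+G\rtimes\Gm$, and we suppress the extra factor from the notation. This does not change the Satake category. Indeed, $\Gr$ is a union of components of the affine Grassmannian of $G'=G\rtimes\Gm$. By Theorem \ref{thm:satake} for $G'$, the objects supported there are the representations of $\hat G'/\Gm=\hat G$. Forgetting the extra equivariance is monoidal and respects the weight functors. So it comes from an endomorphism of $\hat G$ fixing the maximal torus pointwise, which is an automorphism.
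\end{remark}

\section{Stalks of exponential convolution}\label{sec:stalks}

This section contains all the geometry in the proof. We show that the stalks of $\CS(W_\mu)$ are Tate, bound the stalk at $0$, and compute the stalks along a simple coroot. Throughout, $\lambda$ and $\mu$ are dominant.

\subsection{A formula for the stalks}
The description of $X_0$ by root groups gives a $\Gm$-equivariant lift $Y_0\to\ker\chi$, $y\mapsto\tilde y$. Each point of $X_0$ is uniquely of the form $x(c)y$ with $y\in Y_0$, and $c$ is the value of $\chi$ at this point. Define
\[
\delta_\lambda\colon X_0\to\Gr,\qquad x(c)y\mapsto(x(c)\tilde y)^{-1}t^\lambda.
\]
Inversion exchanges the $L^+G$-double cosets of $t^\mu$ and $t^{\mu^*}$. Hence
\[
Z_{\lambda,\mu}:=\delta_\lambda^{-1}(\Gr^\mu)=X_0\cap t^\lambda\Gr^{\mu^*}\subset t^\lambda(\cS_{-\lambda}\cap\Gr^{\mu^*}).
\]
By (S2), $Z_{\lambda,\mu}$ is empty unless $\lambda\le\mu$, and $Z_{\mu,\mu}=\{e\}$. For a $\Gm$-scheme $Z$ with an equivariant function $\chi\colon Z\to\A^1$, we abbreviate $E(\chi_!\Z)$ to $E(Z)$.

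\begin{lemma}\label{lem:formula}
There is a natural isomorphism $\sigma_\lambda\Phi(A)\cong E(\chi_!\delta_\lambda^*A)[-\langle2\rho,\lambda\rangle]$. In particular,
\[
\sigma_\lambda\Phi(A_\mu)\cong E(Z_{\lambda,\mu})[\langle2\rho,\mu-\lambda\rangle].
\]
\end{lemma}
\begin{proof}
The lift trivializes the twisted product over $Y_0$. As a $\Gm$-equivariant motive, the convolution defining $\Phi(A)$ is therefore the $!$-pushforward of $\Z\boxtimes A[d_0-1]$ along
\[
Y_0\times\Gr\to\Gr,\qquad(y,z)\mapsto\tilde yz.
\]
The fiber product of this map with $\ell_\lambda$ is $Y_0\times\A^1\cong X_0$. Its projection to $\A^1$ is $\chi$, and the coordinate $z$ on it is $\delta_\lambda$. Base change gives $\ell_\lambda^*\Phi(A)=\chi_!\delta_\lambda^*A[d_0-1]$.
\end{proof}

\subsection{Tateness}
A decomposition of a scheme is \emph{filtrable} if its pieces are the successive differences of a finite chain of closed subschemes.

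\begin{lemma}\label{lem:cells}
Over $\Z$, the scheme $Z_{\lambda,\mu}$ has a filtrable decomposition into $\Gm$-stable cells $C$, each a product of copies of $\A^1$ and $\Gm$. The action rescales each coordinate, and $\chi|_C$ is the sum of some of the coordinates.
\end{lemma}
\begin{proof}
Let $I\subset L^+G$ be the standard Iwahori subgroup. For $w$ in the Iwahori--Weyl group, let $\Fl_w\subset LG/I$ be the $I$-orbit of $w$. We claim that $t^\lambda\Fl_w$ has a filtrable decomposition into isomorphic images of maps
\[
R_1\times\dots\times R_r\to LG/I,\qquad(u_1,\dots,u_r)\mapsto u_1\cdots u_rv.
\]
Here $v$ is in the Iwahori--Weyl group, and each $R_i$ is an affine root group of $\cU$, possibly with the identity removed.

If $w$ has length zero, then $t^\lambda\Fl_w$ is such a point $v$. Suppose that the claim holds for $w$, and that $ws>w$, where $s$ is the reflection in a simple affine root $a$. There is a projection $t^\lambda\Fl_{ws}\to t^\lambda\Fl_w$ with fiber $gU_as$ over $gI$. So the preimage of a cell is $R_1\times\dots\times R_r\times vU_as$. The last factor $vU_as=U_{va}vs$ is the complement of $v$ in the projective line joining $v$ and $vs$. If $U_{va}\subset\cU$, we have a cell of the required form. Otherwise $U_{-va}\subset\cU$, and we use the decomposition
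\[
U_{va}vs=\{vs\}\sqcup(U_{-va}\setminus\{1\})v.
\]
This proves the claim.

Now $\Gr^{\mu^*}$ is a filtrable union of $I$-orbits, each the isomorphic image of some $\Fl_w$. We obtain a decomposition of $t^\lambda\Gr^{\mu^*}$ in which every cell lies in a single $\cU$-orbit. The cells in $X_0$ are those for which $v$ maps to $e$, and on them $\chi=\sum_i\chi(u_i)$.
\end{proof}

\begin{lemma}\label{lem:celldegree}
For each such cell, $E(C)$ is a Tate motive in degrees $\le2\dim C$. If $\chi|_C\ne0$, it lies in degrees $<2\dim C$.
\end{lemma}
\begin{proof}
If $\chi|_C=0$, then $E(C)=R\Gamma_c(C,\Z)$ is a tensor product of copies of $\Z(-1)[-2]$ and $\Z[-1]\oplus\Z(-1)[-2]$. Otherwise write $C=C'\times\A^1$ or $C=C'\times\Gm$, where the last coordinate occurs in $\chi$. On $C'\times\A^1$ we may replace this coordinate by $\chi$. Then $\chi_!\Z$ is pulled back from $S/\Gm$, so $E(C'\times\A^1)=0$. Localization gives $E(C'\times\Gm)=E(C')[-1]$, and we conclude by induction.
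\end{proof}

\begin{corollary}\label{cor:triangular}
The functor $\CS$ takes values in $\DTM_{\exp}(\Gr)$. If $V$ is $W_\mu$ or $H_\mu$, then $\sigma_\lambda\CS(V)$ is a compact Tate motive. It vanishes unless $\lambda\le\mu$, and it is $\Z$ for $\lambda=\mu$.
\end{corollary}
\begin{proof}
The stalks of $\Phi(A_\mu)$ are Tate by the last three lemmas. So $\Phi$ preserves Tate motives, by (E2) and Theorem \ref{thm:satake}(1). The other claims follow from Lemmas \ref{lem:sat}(2) and \ref{lem:formula}. For compactness, recall that $E$ is the fiber of a map between two stalks.
\end{proof}

\subsection{The stalk at zero}
For the next lemma we work over $\C$. For a simple root $\alpha$, let $N_\alpha$ be the unipotent radical of the minimal parabolic $P_\alpha\supset B$. The projection $U\to U/N_\alpha=\Ga$ induces
\[
f_\alpha\colon\cS_0\to\C(\!(t)\!)/\C[\![t]\!],\qquad f_\alpha^{-1}(0)=LN_\alpha\cdot e.
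\]
The function $\sum_\alpha\operatorname{Res}f_\alpha$ extends $\chi$ from $X_0$ to $\cS_0$, and we again call it $\chi$.

\begin{lemma}\label{lem:nonconstant}
If $\chi$ vanishes on an irreducible component $Z$ of $\cS_0\cap\Gr^\mu$, then $\mu=0$.
\end{lemma}
\begin{proof}
The connected group $L^+T$ preserves $Z$. So $\sum_\alpha\operatorname{Res}(g_\alpha f_\alpha)$ vanishes on $Z$ for all units $g_\alpha\in\C[\![t]\!]^\times$, which forces every $f_\alpha$ to vanish on $Z$. Thus $Z$ is an irreducible component of $(LN_\alpha\cdot e)\cap\Gr^\mu$. The connected group $P_\alpha$ acts on this variety, so it preserves $Z$. The groups $P_\alpha$ generate $G$. Hence $Z\subset\cS_0\cap w_0\cS_0=\{e\}$.
\end{proof}

\begin{proposition}\label{prop:bound}
For reduced motives and $\mu\ne0$, the stalk $\sigma_0\CS(W_\mu)$ lies in degrees $\le-1$.
\end{proposition}
\begin{proof}
Let $C$ be a cell of $Z_{0,\mu}\subset\cS_0\cap\Gr^{\mu^*}$. Its dimension, and whether $\chi|_C=0$, can be read off over $\C$. By (S2), $\dim C\le\langle\rho,\mu\rangle$. If equality holds, then $C$ is dense in a component, and $\chi|_C\ne0$ by Lemma \ref{lem:nonconstant}. In either case $E(C)$ lies in degrees $<\langle2\rho,\mu\rangle$. So $\sigma_0\Phi(A_\mu)$ lies in degrees $\le-1$ for all $\mu\ne0$.

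Since $\sigma_0\Phi(A_0)=\Z$, the functor $\sigma_0\Phi$ is right t-exact. The proposition follows because $\Sat(W_\mu)=\cJ^\mu_!$ is the cone of $\tau^{\le-1}A_\mu\to A_\mu$.
\end{proof}

\subsection{Stalks along a simple coroot}

\begin{proposition}\label{prop:rankone}
Suppose that $\mu=\lambda+m\alpha^\vee$, with $\alpha$ simple and $m\ge1$. Then $\sigma_\lambda\CS(W_\mu)=0$ for reduced motives.
\end{proposition}
\begin{proof}
We first show that
\begin{equation}\label{eq:slice}
t^\lambda(\cS_{-\lambda}\cap\Gr^{\le\mu^*})=\{x_\alpha(c_1t^{-1}+\dots+c_mt^{-m})e\}\cong\A^m.
\end{equation}
If $f$ has a pole of order $r\ge0$, then $x_\alpha(-f)t^\lambda\in\Gr^{\lambda+r\alpha^\vee}$, by the elementary divisor computation for $2\times2$ matrices. So the right side of \eqref{eq:slice} is a closed subscheme of the left side. The weight $\lambda$ has multiplicity one in $W_\mu$. By (S2), the geometric fibers of the left side are then irreducible of dimension $m$, and equality follows.

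Let $\cK$ be the constant motive $\Z[\langle2\rho,\mu\rangle]$ on $\Gr^{\le\mu}$. The boundary of $\Gr^\mu$ has codimension at least two, so $\cK$ lies in degrees $\le0$ and $\pH^0(\cK)=\cJ^\mu_!$. We claim that $\cK'=\tau^{\le-1}\cK$ vanishes on $\Gr^\kappa$ for the dominant cocharacters $\kappa=\mu-r\alpha^\vee$, $0\le r\le m$.

Apply \eqref{eq:slice} to the pair $(\kappa^*,\mu^*)$. It shows that $\cS_{w_0\kappa}\cap\Gr^{\le\mu}\cong\A^r$, with the origin in $\Gr^\kappa$ and all other points in orbits $\Gr^{\mu-r'\alpha^\vee}$ with $r'<r$. Hence
\[
F_{w_0\kappa}(\cK)=R\Gamma_c(\A^r,\Z)[2r]=\Z(-r).
\]
This lies in the heart, so $F_{w_0\kappa}(\cK')=0$ by t-exactness. By induction on $r$, the motive $\cK'$ vanishes on $\A^r$ away from the origin. So it vanishes at the origin too, and the claim follows by equivariance.

Finally, intersecting \eqref{eq:slice} with $X_0$ shows that $\delta_\lambda^{-1}(\Gr^{\le\mu})$ is the line $\{x_\alpha(ct^{-1})e\}$, on which $\chi=c$. This line maps into $\Gr^\lambda\cup\Gr^{\lambda+\alpha^\vee}$, where $\cK\to\cJ^\mu_!$ is an isomorphism. Thus $\chi_!\delta_\lambda^*\cJ^\mu_!$ is constant on $\A^1$, and $E$ kills it.
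\end{proof}

\section{The motivic Casselman--Shalika equivalence}

We now deduce from Propositions \ref{prop:bound} and \ref{prop:rankone} that $\CS$ sends Weyl modules to standard objects. Theorem \ref{thm:main} will follow formally.

\subsection{Complements on Weyl modules}

\begin{lemma}\label{lem:weyl}
In the derived category, every representation is a finite iterated extension of objects $W_\mu(n)[i]$ with $i\ge0$.
\end{lemma}
\begin{proof}
Choose a finite set of dominant weights, closed downwards, which contains the dominant weights of $V$. We induct on its size. Let $\mu$ be a maximal element. With a suitable twist there is a map $W_\mu\otimes V_\mu\to V$ which is bijective in weight $\mu$. Its cone is an extension of its cokernel and the shift by $[1]$ of its kernel, and the induction hypothesis applies to both kernel and cokernel. For $W_\mu\otimes V_\mu$, use a two-term graded free resolution of $V_\mu$.
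\end{proof}

Let $\Sigma\subset X_*(T)$ consist of the nonnegative multiples of the simple coroots, together with all $\nu$ for which neither $\nu\ge0$ nor $\nu\le0$.

\begin{lemma}\label{lem:generate}
Every lattice $V$ is a quotient of a finite sum of twists of modules $W_\mu\otimes H_\lambda^\vee$ with $\mu-\lambda\in\Sigma$.
\end{lemma}
\begin{proof}
First, $\Sigma$ meets every Weyl group orbit. Indeed, consider a nonzero orbit whose elements are all comparable with $0$. Since $w_0$ reverses the order, the orbit has both positive and negative elements. So it contains some $\nu$ with $\nu>0>s_\alpha\nu$ for a simple reflection $s_\alpha$. As $\nu-s_\alpha\nu\in\Z\alpha^\vee$, this forces $\nu$ to be a positive multiple of $\alpha^\vee$. Consequently $V$ is generated by its weight spaces $V_\nu$ with $\nu\in\Sigma$.

Choose a dominant $\lambda$ such that $\lambda+\nu$ is dominant for all weights $\nu$ of $V$. Fix one such $\nu$, and put $\mu=\lambda+\nu$. By the tensor identity and Frobenius reciprocity,
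\[
\Hom_{\hat G}(W_\mu\otimes H_\lambda^\vee,V)=\Hom_{\hat G}(W_\mu,V\otimes H_\lambda)=\Hom_{\hat B^-}(W_\mu,V\otimes\lambda).
\]
Evaluation at a highest weight vector maps the last group to $V_\nu$. This map is bijective, as in the classical formula of \cite{PRV}. To see it, filter $V\otimes\lambda$ by characters $\kappa$ of $\hat B^-$. They are dominant, so $\RHom_{\hat B^-}(W_\mu,\kappa)=\RHom_{\hat G}(W_\mu,H_\kappa)$ by Kempf vanishing, and we conclude by \eqref{eq:orth}.

The composite bijection is evaluation at a vector of $W_\mu\otimes H_\lambda^\vee$. So the images of the homogeneous maps $W_\mu\otimes H_\lambda^\vee\to V$ span a submodule containing $V_\nu$. Letting $\nu$ range over the weights of $V$ in $\Sigma$ proves the lemma.
\end{proof}

\subsection{Weyl modules and standard objects}\label{sec:induction}

\begin{theorem}\label{thm:standard}
For regular and reduced motives, $\CS(W_\mu)\cong\Delta_\mu(\Z)$ for all dominant $\mu$.
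\end{theorem}
\begin{proof}
By (E2) and Corollary \ref{cor:triangular}, we must show that the compact Tate motives $\sigma_\nu\CS(W_\mu)$ vanish for $\nu<\mu$. By Lemma \ref{lem:conservative}, we may work with reduced motives. These stalks are then perfect graded complexes, so it suffices to show that they vanish after tensoring with an arbitrary field $k$.

For objects $X,Y$ of any of our categories, write $[X,Y]=k\otimes^L\bigoplus_m\RHom(X,Y(m))$. Put
\[
a_{\mu\nu}=[\sigma_\nu\CS(W_\mu),\Z],\qquad
b_{\nu\lambda}=[\Delta_\nu(\Z),\CS(H_\lambda)],\qquad
h_{\mu\lambda}=[\CS(W_\mu),\CS(H_\lambda)].
\]
The complex $a_{\mu\nu}$ is the dual of $k\otimes^L\sigma_\nu\CS(W_\mu)$, so our aim is to show that it vanishes for $\nu<\mu$. By Corollary \ref{cor:triangular} and (E1)--(E3), both $a_{\mu\nu}$ and $b_{\nu\mu}$ vanish unless $\nu\le\mu$, and both equal $k$ for $\nu=\mu$. For a perfect graded complex $M$ we have $[\Delta_\nu(M),Y]=[M,\Z]\otimes_k[\Delta_\nu(\Z),Y]$. Applying (E2) to $\CS(W_\mu)$, we find that
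\begin{equation}\label{eq:filtration}
h_{\mu\lambda}\text{ has a finite filtration with pieces }a_{\mu\nu}\otimes_kb_{\nu\lambda},\quad\text{for dominant }\nu\le\mu,\lambda.
\end{equation}

For compact $V,V'\in\cC_\red$, define
\[
Q(V,V')=\cofib\bigl([V,V']\to[\CS V,\CS V']\bigr),\qquad Q(V)=Q(V,\one).
\]
A lattice $V'$ is dualizable, and $\CS$ is a functor of right $\cC_\red$-modules. So $\CS$ respects the adjunction between the actions of $V'^\vee$ and $V'$, which gives
\begin{equation}\label{eq:rigid}
Q(V,V')\cong Q(V\otimes V'^\vee).
\end{equation}
We prove the following statement by induction on $n\ge1$:
\begin{equation*}
Q(V)\text{ lies in degrees }\ge n\text{ for every lattice }V.\tag{$*_n$}
\end{equation*}

\emph{Step 1: $(*_1)$ holds.} By Lemma \ref{lem:weyl}, it suffices to treat $V=W_\mu$. We have $Q(\one)=0$ by \eqref{eq:orth} and (E1). For $\mu\ne0$, we have $[W_\mu,\one]=0$ and $\CS(\one)=\nabla_0(\Z)$, so $Q(W_\mu)=a_{\mu0}$. This lies in degrees $\ge1$ by Proposition \ref{prop:bound}.

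From now on assume $(*_n)$.

\emph{Step 2: for $\nu<\mu$, the complexes $a_{\mu\nu}$ and $b_{\nu\mu}$ lie in degrees $\ge n$.} We induct on $\nu$. By \eqref{eq:orth} and \eqref{eq:rigid}, $h_{\mu\nu}=Q(W_\mu,H_\nu)$ lies in degrees $\ge n$. One piece of its filtration \eqref{eq:filtration} is $a_{\mu\nu}$. The others are $a_{\mu\kappa}\otimes b_{\kappa\nu}$ with $\kappa<\nu$, and they lie in degrees $\ge2n$ by induction. So $a_{\mu\nu}$ and $h_{\mu\nu}$ have the same cohomology in degrees $\le2n-2$, and in particular in degrees $\le n-1$. The same argument with $h_{\nu\mu}$ handles $b_{\nu\mu}$.

\emph{Step 3: if $\mu-\lambda\in\Sigma$, then $Q(W_\mu,H_\lambda)$ lies in degrees $\ge2n$.} This complex lies in positive degrees by $(*_n)$, and there its cohomology is that of $h_{\mu\lambda}$ by \eqref{eq:orth}. By Step 2, the pieces of \eqref{eq:filtration} with $\nu\notin\{\mu,\lambda\}$ lie in degrees $\ge2n$. There are three cases.
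\begin{itemize}
\item If $\mu$ and $\lambda$ are incomparable, there is no other piece.
\item If $\mu=\lambda+m\alpha^\vee$ with $m\ge1$, the other piece is $a_{\mu\lambda}$, which vanishes by Proposition \ref{prop:rankone}.
\item If $\mu=\lambda$, the other piece is $k$, placed in degree $0$.
\end{itemize}
In each case $h_{\mu\lambda}$ has no cohomology in degrees $1,\dots,2n-1$.

\emph{Step 4: $(*_{n+1})$ holds.} Let $V$ be a lattice, and choose a surjection $P\to V$ as in Lemma \ref{lem:generate}. Its kernel $V'$ is a lattice, and there is an exact sequence
\[
\mathrm H^{n-1}Q(V')\to\mathrm H^nQ(V)\to\mathrm H^nQ(P).
\]
The left term vanishes by $(*_n)$. The right term vanishes by Step 3 and \eqref{eq:rigid}, since $n<2n$.

Thus $(*_n)$ holds for all $n$, and Step 2 shows that $a_{\mu\nu}=0$ for $\nu<\mu$.
\end{proof}

\subsection{Proof of the equivalence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
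The isomorphism $\Delta_0(\Z)\cong\nabla_0(\Z)$ is (E3), and the square commutes by construction. We show that $\CS\colon\cC\to\DTM_{\exp}(\Gr)$ is an equivalence, for both theories at once. By Lemma \ref{lem:weyl} and Theorem \ref{thm:standard}, it sends the compact generators $W_\mu(n)$ to the compact generators $\Delta_\mu(\Z(n))$. So it suffices to prove that
\begin{equation}\label{eq:ff}
\RHom_\cC(V,V')\to\RHom(\CS V,\CS V')
\end{equation}
is invertible for lattices $V,V'$. As in \eqref{eq:rigid}, we may assume that $V'=\one$. By Lemma \ref{lem:weyl}, we may then assume that $V=W_\mu(n)$.

The unit functor $\DTM_\red(S)\to\cC_\red$ has the right adjoint $\RHom_{\hat G}(\one,-)$, which preserves colimits and is $\DTM_\red(S)$-linear. This adjunction therefore persists after extension of scalars to $\DTM(S)$. By \eqref{eq:orth}, the right adjoint sends $W_\mu^\vee$ to $0$ for $\mu\ne0$, and $\one$ to $\Z$.

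If $\mu\ne0$, the source of \eqref{eq:ff} thus vanishes. So does its target $\RHom(\Delta_\mu(\Z(n)),\nabla_0(\Z))$, by (E1). If $\mu=0$, the map \eqref{eq:ff} is invertible because the unit functor $\DTM(S)\to\cC$ and its composite $\Delta_0$ with $\CS$ are both fully faithful. Hence $\CS$ is an equivalence.

Finally, consider reduced motives. By Lemma \ref{lem:weyl}, the objects $W_\mu(n)$ generate the part $\le0$ of the standard t-structure on $\cC_\red$. By Definition \ref{def:tate}, their images generate the part $\le0$ of $\DTM_{\red,\exp}(\Gr)$. So the equivalence $\CS_\red=\Phi\circ\Sat$ is t-exact and induces an equivalence of hearts. On the heart $\Rep_{\hat G\rtimes\Gm}(\mathrm{Ab})$, the functor $\Sat$ of Lemma \ref{lem:sat} is the Satake equivalence, as one sees from two-term lattice resolutions and filtered colimits. Therefore $\Phi$ restricts to an equivalence
\[
\Phi^\heartsuit\colon\MTM_{\red,L^+G}(\Gr)\to\MTM_{\red,\exp}(\Gr).
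\]
By its construction on complexes of lattices, $\CS_\red$ is obtained from $\Phi^\heartsuit\circ\Sat$ by deriving and ind-completing.
\end{proof}

\end{document}
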